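\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\uL}{\underline{L}}

\begin{document}
\title{Stability of braid types via the energy-capacity inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamiltonian diffeomorphism of the disk that permutes $k$ disjoint subdisks determines a braid type. G. Chen proved, using quantitative Heegaard Floer homology, that this braid type is locally constant for the Hofer metric. We give a short proof without Floer theory. A change of braid type displaces a polydisk in the universal cover of the configuration space, so the classical energy-capacity inequality bounds its cost from below. The resulting constant is explicit, and no condition on the areas of the subdisks is needed.
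\end{abstract}

\section{Introduction and main results}

\paragraph{Preliminaries}
Let $\D$ be an open disk with an area form $\omega$, and let $Conf^k(\D)$ be the manifold of $k$-element subsets of $\D$. Its fundamental group is the \textbf{braid group} $\mathcal{B}_k$. The elements of $\mathcal{B}_k$ are called \textbf{braid types}, and the unit is denoted by $e$.

A smooth function $H$ on $[0,1]\times\D$ defines a vector field by $\omega(X_{H_t},\cdot)=dH_t$, with flow $\varphi_H^t$. We use the same notation on other symplectic manifolds. The maps $\varphi_H^1$ with $H$ compactly supported form the group $Ham_c(\D,\omega)$. Put
\[
|H|_{(1,\infty)}:=\int_0^1\bigl(\max H_t-\min H_t\bigr)\,dt,
\qquad
|\varphi|_{Hofer}:=\inf_{\varphi_H^1=\varphi}|H|_{(1,\infty)},
\]
where the infimum runs over compactly supported $H$. The \textbf{Hofer metric} \cite{HH} is $d_{Hofer}(\varphi,\varphi'):=|\varphi\circ(\varphi')^{-1}|_{Hofer}$.

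\paragraph{Main results}
M.R.R. Alves and M. Meiwes \cite{AM} discovered that braids of periodic orbits survive Hofer-small perturbations. Their theorem has been extended by M. Khanevsky \cite{MK}, M. Hutchings \cite{H} and N. Grunder \cite{G}. This note concerns braids of another kind, introduced by F. Morabito \cite{FM}.

Let $B_1,\dots,B_k\subset\D$ be pairwise disjoint, smoothly embedded closed disks. The circles $L_i=\partial B_i$ form a link $\uL=\bigcup_iL_i$. Set
\[
Ham_{\uL}(\D,\omega):=\{\varphi\in Ham_c(\D,\omega)\mid\varphi(\uL)=\uL\}.
\]
An element $\varphi$ of this group permutes the circles $L_i$, and therefore the disks $B_i$. Take $\mathbf{x}=\{x_1,\dots,x_k\}$, with $x_i\in L_i$, as the base point of $Conf^k(\D)$. Choose a compactly supported Hamiltonian isotopy $\varphi^t$ from the identity to $\varphi$. Follow the path $t\mapsto\varphi^t(\mathbf{x})$, and then return to $\mathbf{x}$ by sliding each point along the circle on which it has landed. This gives a loop $\bar\gamma_\varphi$, whose class is the braid type $b(\varphi,\uL)\in\mathcal{B}_k$. The class depends neither on the return path nor, since $Ham_c(\D,\omega)$ is simply connected, on the isotopy \cite{FM}.

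\begin{thm}\label{thm1}
Let $\uL$ be as above and let $\lambda:=\min_i\int_{B_i}\omega$. If $\varphi,\varphi'\in Ham_{\uL}(\D,\omega)$ satisfy
\[
d_{Hofer}(\varphi,\varphi')<\frac{\lambda}{2k},
\]
then $b(\varphi,\uL)=b(\varphi',\uL)$.
\end{thm}

G. Chen \cite[Theorem 1]{C} obtained this conclusion under the hypothesis $d_{Hofer}(\varphi,\varphi')<\varepsilon_{\uL}/k$, for some $\varepsilon_{\uL}>0$, when $\uL$ is \textbf{$\eta$-admissible} for some $\eta\ge0$. This means that $\D$ is viewed inside a sphere of area one, each $B_i$ has area $\lambda$, and the complement of $\bigcup_iB_i$ in the sphere has area $\lambda-2\eta(k-1)$. Theorem \ref{thm1} therefore contains Chen's theorem, with $\varepsilon_{\uL}=\lambda/2$.

Chen constructs a homotopy between the two braids from a continuation strip in a filtered version of the quantitative Heegaard Floer homology of \cite{CHMSS}. Morabito and I. Trifa \cite{MT} adapted his argument to other surfaces. More recently, L. Polterovich and E. Shelukhin \cite{PS} compared braids on the sphere by bounding the intersection number of a continuation strip with the diagonal, again using the Floer theory of \cite{CHMSS}.

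Our proof uses only covering spaces and the energy-capacity inequality of F. Lalonde and D. McDuff \cite{LM}, the inequality by which they showed that the Hofer metric is nondegenerate. Two of the ideas are borrowed. Applying this inequality on a universal cover goes back to Lalonde and McDuff \cite[\S5.3]{LM2}; see also P. Py \cite{Py}, and F. Le Roux's estimate on the annulus \cite{LR}, recalled in \cite{MK2}. Passing from $H$ to the function $\sum_iH(z_i)$ on unordered $k$-tuples, cut off near the diagonal, is the starting point of \cite{CHMSS,C}. What we add is the observation that, on the universal cover of $Conf^k(\D)$, the braid type simply records where a lift of the polydisk $B_1\times\dots\times B_k$ is sent.

When the disks have equal areas, every braid type is realized, and Morabito \cite{FM} considers the pseudonorm and pseudometric on $\mathcal{B}_k$ given by
\[
|g|_{\uL}:=\inf\{|\varphi|_{Hofer}\mid\varphi\in Ham_{\uL}(\D,\omega),\ b(\varphi,\uL)=g\},
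\qquad
d_{\uL}(g,h):=|gh^{-1}|_{\uL}.
\]
As in \cite{C}, stability implies that they are nondegenerate.

\begin{corollary}
Suppose that every $B_i$ has area $\lambda$. Then $d_{\uL}(g,h)\ge\lambda/(2k)$ whenever $g\ne h$. In particular, $|\cdot|_{\uL}$ is a norm.
\end{corollary}

\begin{proof}
If $b(\varphi,\uL)=gh^{-1}\ne e$, then Theorem \ref{thm1} with $\varphi'=id$ gives $|\varphi|_{Hofer}\ge\lambda/(2k)$.
\end{proof}

\section{The energy-capacity inequality}

Let $A$ be a subset of a $2n$-dimensional symplectic manifold. Its \textbf{Gromov width} $c(A)$ is the supremum of the numbers $\pi r^2$ such that the standard ball of radius $r$ in $\mathbb{R}^{2n}$ embeds symplectically in the interior of $A$.

\begin{theorem}[Lalonde--McDuff {\cite[Theorem 1.1(ii)]{LM}}]\label{ec}
Let $M$ be any symplectic manifold without boundary, and let $A\subset M$ be compact. If $G:[0,1]\times M\to\mathbb{R}$ is a compactly supported smooth function with $\varphi_G^1(A)\cap A=\emptyset$, then
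\[
\max_{[0,1]\times M}G-\min_{[0,1]\times M}G\ \ge\ \tfrac12\,c(A).
\]
\end{theorem}

Here $M$ may be noncompact, and nothing is assumed about it at infinity. The inequality measures the oscillation over all times at once. The following standard change of time relates this to $|\cdot|_{(1,\infty)}$.

\begin{lemma}\label{lem1}
Let $\psi\in Ham_c(\D,\omega)$ and $E>|\psi|_{Hofer}$. Then there is a smooth function $F:[0,1]\times\D\to[0,E]$ whose flow is a compactly supported Hamiltonian isotopy from the identity to $\psi$.
\end{lemma}

\begin{proof}
Choose a compactly supported $H$ with $\varphi_H^1=\psi$ and $|H|_{(1,\infty)}<E$. Choose smooth functions $m_-(t)<\min H_t$ and $m_+(t)>\max H_t$ with $\int_0^1(m_+-m_-)=E$. Then $s(t):=\frac1E\int_0^t(m_+-m_-)$ is a diffeomorphism of $[0,1]$. Define
\[
F_{s(t)}:=\frac{H_t-m_-(t)}{s'(t)}=E\,\frac{H_t-m_-(t)}{m_+(t)-m_-(t)}.
\]
This function takes values in $[0,E]$. Since $s'(t)X_{F_{s(t)}}=X_{H_t}$, its flow is given by $\varphi_F^{s(t)}=\varphi_H^t$.
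\end{proof}

\section{Proof of Theorem \ref{thm1}}

The product form $\omega\oplus\dots\oplus\omega$ on $\D^k$ is invariant under permutations, so it induces a symplectic form on $Conf^k(\D)$. Let
\[
p:M\to Conf^k(\D)
\]
be the universal cover, equipped with the pulled-back form. We realize $M$ as the space of paths starting at $\mathbf{x}$, modulo homotopy with fixed endpoints. Thus $p^{-1}(\mathbf{x})=\mathcal{B}_k$, and a loop of class $g$ lifts to a path from $e$ to $g$.

Consider the set of configurations with one point in each disk,
\[
P:=\bigl\{\{z_1,\dots,z_k\}\mid z_i\in B_i\bigr\}\subset Conf^k(\D).
\]
Because the disks are disjoint, $P$ is a symplectically embedded copy of $B_1\times\dots\times B_k$. In particular it is contractible, so the covering is trivial over it:
\[
p^{-1}(P)=\bigsqcup_{g\in\mathcal{B}_k}P_g,
\]
where $P_g$ is the connected component containing $g$. Each $P_g$ is compact and symplectomorphic to $B_1\times\dots\times B_k$. By Moser's theorem, $B_i$ is symplectomorphic to a round disk of area at least $\lambda$. A product of such disks contains the ball of radius $r$ in its interior whenever $\pi r^2<\lambda$. Hence
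\begin{equation}\label{eq1}
c(P_g)\ge\lambda\qquad\text{for all }g\in\mathcal{B}_k.
\end{equation}

An isotopy $\varphi^t$ of $\D$ starting at the identity acts on $Conf^k(\D)$. This action lifts to a unique isotopy $\tilde\varphi^t$ of $M$ starting at the identity.

\begin{lemma}\label{lem2}
Let $\varphi^t$ be a compactly supported Hamiltonian isotopy from the identity to $\varphi\in Ham_{\uL}(\D,\omega)$. Then $\tilde\varphi^1(P_e)=P_{b(\varphi,\uL)}$.
\end{lemma}

\begin{proof}
Since $\varphi$ permutes the disks, $\varphi(P)=P$. So $\tilde\varphi^1$ permutes the components $P_g$, and it suffices to find the one containing $\tilde\varphi^1(e)$. The loop $\bar\gamma_\varphi$ lifts to a path from $e$ to $b(\varphi,\uL)$. The first part of this lift is $t\mapsto\tilde\varphi^t(e)$. The second part covers the return path, which lies in $P$, so it stays in one component of $p^{-1}(P)$. Therefore $\tilde\varphi^1(e)\in P_{b(\varphi,\uL)}$.
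\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $g:=b(\varphi,\uL)$ and $g':=b(\varphi',\uL)$ are different, and let $E>d_{Hofer}(\varphi,\varphi')$. It suffices to show that $E\ge\lambda/(2k)$.

Lemma \ref{lem1} gives an isotopy $\psi^t$ from the identity to $\varphi\circ(\varphi')^{-1}$, generated by a function $F$ with values in $[0,E]$. Let $\theta^t$ be a compactly supported Hamiltonian isotopy from the identity to $\varphi'$. Then $\psi^t\circ\theta^t$ ends at $\varphi$, and its lift is $\tilde\psi^t\circ\tilde\theta^t$. Applying Lemma \ref{lem2} to $\theta^t$ and to $\psi^t\circ\theta^t$, we get
\[
\tilde\psi^1(P_{g'})=\tilde\psi^1\bigl(\tilde\theta^1(P_e)\bigr)=P_g.
\]
Thus $\tilde\psi^1$ displaces $P_{g'}$.

The isotopy $\tilde\psi^t$ is locally the product flow $\psi^t\times\dots\times\psi^t$. It is therefore generated by the smooth function
\[
\underline{F}_t(y):=\sum_{z\in p(y)}F_t(z),\qquad y\in M,
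\]
which takes values in $[0,kE]$. Choose a compactly supported smooth function $\chi:M\to[0,1]$ equal to $1$ on a neighborhood of the compact set $\bigcup_{t\in[0,1]}\tilde\psi^t(P_{g'})$. Then $G_t:=\chi\,\underline{F}_t$ is compactly supported, takes values in $[0,kE]$, and its flow agrees with $\tilde\psi^t$ on $P_{g'}$. So $\varphi_G^1$ also displaces $P_{g'}$. By Theorem \ref{ec} and (\ref{eq1}),
\[
kE\ \ge\ \max G-\min G\ \ge\ \tfrac12\,c(P_{g'})\ \ge\ \frac{\lambda}{2}.\qedhere
\]
\end{proof}

\begin{remark}
The topology of $\D$ was used only to know that link-preserving maps permute the disks $B_i$ and that the braid type is independent of the isotopy. Both facts hold in the setting of \cite{MT}, where the surface has boundary and arbitrary genus and the braid is traced by the $k$ contractible components of the link. The same proof therefore gives the nondegeneracy theorem of \cite{MT}, again with the gap $\lambda/(2k)$.
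\end{remark}

\end{document}
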